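\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

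\title{\sc Topologically homogeneous self-dual cones without Jordan structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
By theorems of Connes, Bellissard and Iochum, a self-dual cone in a Hilbert space comes from a JBW-algebra exactly when it is facially homogeneous, and from a von Neumann algebra when it is in addition orientable. In finite dimensions facial homogeneity is equivalent to transitivity of the automorphism group on the interior of the cone. In infinite dimensions it implies that this group has dense orbits, and it has been an open problem whether the converse holds. In this paper we show that it does not. Every self-dual cone in a separable Hilbert space is a section of a separable, orientable, self-dual cone in which each non-zero vector has a dense orbit under the group generated by the derivations. We also obtain a non-separable self-dual cone that does not come from a Jordan algebra, although this group is transitive on its non-zero vectors.
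\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A cone $P$ in a real Hilbert space $H$ is {\em self-dual} if it consists of exactly those vectors whose inner product with every element of $P$ is nonnegative. Familiar examples are the cones of positive semi-definite matrices, the Lorentz cones, the nonnegative functions in an $L^2$-space, and the natural cone of a von Neumann algebra, which was introduced by Araki \cite{Ar}, Connes \cite{Co} and Haagerup \cite{Ha}. All of these have a large group $\Aut(P)$ of linear automorphisms, and all of them come from Jordan algebras.

In finite dimensions the first property explains the second. The theorem of Koecher \cite{Koe} and Vinberg \cite{Vin} says that if $P$ is self-dual and $\Aut(P)$ is transitive on the interior of $P$, then $P$ is the cone of squares of a Euclidean Jordan algebra (cf.\,\cite{FK}). Chu \cite{Chu} gave a version of this theorem for cones with non-empty interior in Hilbert spaces of any dimension. Having an interior point is a severe restriction, however. It excludes the natural cone of every infinite dimensional von Neumann algebra.

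To characterise natural cones, Connes \cite{Co} replaced transitivity by a condition on faces. He required that for each face $F$ the operator $E_F-E_{F^\perp}$ generates a one-parameter group of automorphisms, where $E_F$ and $E_{F^\perp}$ are the orthogonal projections onto the closed spans of $F$ and of its orthogonal face. Such cones are now called {\em facially homogeneous}. He proved that, under a countability condition that is automatic in separable spaces, the natural cones of von Neumann algebras are the self-dual cones that are facially homogeneous and {\em orientable}. The last term means that the Lie algebra of $\Aut(P)$ modulo its centre has a suitable complex structure. Bellissard and Iochum \cite{BI}, in the presence of a trace vector, and Iochum \cite{Io}, in general, showed that without orientability one obtains the cones associated with JBW-algebras.

This raises the question of how Connes' condition relates to homogeneity in the sense of Koecher and Vinberg. Bellissard, Iochum and Lima \cite{BIL} proved that the two are equivalent for finite dimensional self-dual cones. In infinite dimensions the interior is replaced by the set of weak order units. One cannot expect transitivity on this set, as it fails already for the positive cone of $\ell^2$. The appropriate notion is {\em topological homogeneity}, which asks that the orbit of each weak order unit be dense in $P$. Facially homogeneous self-dual cones have this property, see \cite{BI,Io}. To our knowledge it has been open since those works whether, conversely, a topologically homogeneous self-dual cone must be facially homogeneous. In other words, does the Koecher--Vinberg theorem extend to cones without interior?

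The main goal of this paper is to answer this question in the negative, see Theorem~\ref{T:main}. In fact, topological homogeneity imposes no restriction at all on the self-dual cones that $P$ may contain. We show that every self-dual cone in a separable Hilbert space is both a section and an orthogonal projection of a separable self-dual cone $P$ in which {\em every} non-zero vector has a dense orbit. Only automorphisms of the form $e^\delta$, with $\delta$ a bounded derivation of $P$, are needed for this. So the answer does not change if $\Aut(P)$ is replaced by its identity component for the operator norm. The cone $P$ is moreover orientable, hence facial homogeneity cannot be replaced by topological homogeneity in Connes' theorem either. If separability is given up, then the orbits can be made equal to $P\setminus\{0\}$, see Theorem~\ref{T:exact}. We mention two results of a similar flavour. Connes and St\o rmer \cite{CS} showed that the normal states of a type $\mathrm{III}_1$ factor with separable predual are all approximately unitarily equivalent, and Lusky \cite{Lu} showed that each separable Banach space is complemented in a separable one whose isometries have dense orbits in the unit sphere.

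The cone is obtained by alternating two constructions on Hilbert bimodules over matrix algebras. In Section~\ref{sec:sd} we enlarge a cone to a self-dual one while keeping it invariant under the maps $x\mapsto axa^*$. This is a variant of results of Barker and Foran \cite{BF} and Netzer \cite{Ne}. In Section~\ref{sec:hom} we enlarge the algebra and the bimodule so that two given unit vectors of the cone become almost unitarily conjugate. For this we adapt a device from quantum information theory, which appears in the catalysts of Duan, Feng, Li and Ying \cite{DFLY} and in the coherent state exchange of Leung, Toner and Watrous \cite{LTW}. Working with bimodules guarantees that the derivations found at one stage remain bounded in the limit. In Section~\ref{sec:or} we show that it also forces the limit cone to be orientable. Finally, in Section~\ref{sec:faces} we exhibit a subset of $\R^3$ that no facially homogeneous self-dual cone can contain.

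\section{Preliminaries}

\subsection{Self-dual cones}

Let $H$ be a real Hilbert space. For $S\subseteq H$ we write
\[
S^*:=\{w\in H\colon \ip{w}{x}\geq 0\mbox{ for all }x\in S\}.
\]
We call $S$ {\em acute} if $S\subseteq S^*$. A {\em self-dual cone} is a set $P$ with $P=P^*$. It is a closed convex cone with $P\cap -P=\{0\}$, and we write $v\leq w$ if $w-v\in P$. Note that $0\leq v\leq w$ implies $\|v\|\leq\|w\|$. By Moreau's decomposition each $v\in H$ can be written as
\begin{equation}\label{E:Moreau}
v=v^+-v^-\qquad\mbox{with }v^+,v^-\in P\mbox{ and }\ip{v^+}{v^-}=0,
\end{equation}
where $v^+$ is the point of $P$ nearest to $v$.

A {\em face} of $P$ is a convex subcone $F$ such that $0\leq v\leq w$ and $w\in F$ imply $v\in F$. The orthogonal projection onto the closed linear span of $F$ is denoted by $E_F$. For $S\subseteq P$ the set
\[
S^\perp:=\{w\in P\colon \ip{w}{x}=0\mbox{ for all }x\in S\}
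\]
is a face, and $x\in P$ is a {\em weak order unit} if $\{x\}^\perp=\{0\}$.

Self-dual cones $P\subseteq H$ and $P'\subseteq H'$ are {\em linearly isomorphic} if there is a linear bijection $T\colon H\to H'$ with $T(P)=P'$. Such a map is bounded. Indeed, otherwise (\ref{E:Moreau}) gives $x_n\in P$ with $\|x_n\|\leq 2^{-n}$ and $\|Tx_n\|\geq n$, and then $x=\sum_n x_n$ satisfies $\|Tx\|\geq\|Tx_n\|\geq n$ for all $n$. The linear isomorphisms of $P$ onto itself form the group $\Aut(P)$.

\subsection{Derivations, homogeneity and orientations}

A {\em derivation} of a self-dual cone $P$ is a bounded operator $\delta$ on $H$ with $e^{t\delta}\in\Aut(P)$ for all $t\in\R$. We denote the set of derivations by $D(P)$, and the group generated by their exponentials by $\Aut_0(P)$. The following criterion is well known, see \cite{Co,EH}. We include the short proof.

\begin{lemma}\label{L:derivation}
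Let $P$ be a self-dual cone in $H$. A bounded operator $\delta$ on $H$ is a derivation of $P$ if and only if $\ip{\delta x}{y}=0$ for all $x,y\in P$ with $\ip{x}{y}=0$.
\end{lemma}
\begin{proof}
If $\delta\in D(P)$ and $x,y\in P$ are orthogonal, then the nonnegative function $t\mapsto\ip{e^{t\delta}x}{y}$ vanishes at $0$, and hence so does its derivative.

For the converse let $x\in P$, and put $x_t:=e^{t\delta}x$ and $f(t):=\|x_t^-\|^2=\mathrm{dist}(x_t,P)^2$. The squared distance to the closed convex set $P$ is Fr\'echet differentiable, with gradient $2(v-v^+)=-2v^-$ at $v$. As $\ip{\delta x_t^+}{x_t^-}=0$, we get
\[
f'(t)=-2\ip{\delta x_t}{x_t^-}=2\ip{\delta x_t^-}{x_t^-}.
\]
Thus $|f'|\leq 2\|\delta\|f$ and $f(0)=0$, so $f=0$ by Gronwall's inequality. This shows that $e^{t\delta}P\subseteq P$ for all $t\in\R$.
\end{proof}

It follows that $D(P)$ is a linear space, which is closed in the weak operator topology and under taking adjoints. It is a Lie algebra, as one sees by differentiating $t\mapsto e^{t\delta_1}\delta_2e^{-t\delta_1}\in D(P)$. Its centre $Z(P)$ is closed under adjoints, so the bracket and the adjoint both pass to $D(P)/Z(P)$.

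\begin{definition}\label{D:main}
A self-dual cone $P$ is said to be
\begin{itemize}
\item[$(i)$] {\em facially homogeneous} if $E_F-E_{F^\perp}\in D(P)$ for every face $F$ of $P$;
\item[$(ii)$] {\em topologically homogeneous} if the $\Aut(P)$-orbit of each weak order unit is dense in $P$;
\item[$(iii)$] {\em orientable} if there is a linear map $I$ on $D(P)/Z(P)$ such that $I^2=-\Id$,
\[
[I\alpha,\beta]=[\alpha,I\beta]=I[\alpha,\beta]\qquad\mbox{and}\qquad I(\alpha^*)=-(I\alpha)^*
\]
for all $\alpha,\beta\in D(P)/Z(P)$.
\end{itemize}
\end{definition}

The only fact we need about the natural cones of von Neumann algebras and of JBW-algebras is that they are self-dual and facially homogeneous \cite{Co,Io}.

\subsection{Hilbert bimodules}

Let $\cA$ be a unital $C^*$-algebra. By a {\em bimodule} over $\cA$ we shall mean a complex Hilbert space $\cH$ with commuting unital left and right actions of $\cA$, and a conjugate-linear isometric involution $x\mapsto x^*$, such that
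\[
\ip{axb}{y}=\ip{x}{a^*yb^*}\qquad\mbox{and}\qquad (axb)^*=b^*x^*a^*
\]
for all $a,b\in\cA$ and $x,y\in\cH$. Inner products are linear in the first variable. As representations of $C^*$-algebras are contractive, $\|axb\|\leq\|a\|\|x\|\|b\|$. The self-adjoint part $\cH_{sa}:=\{x\in\cH\colon x^*=x\}$ is a real Hilbert space whose complexification is $\cH$.

For $a\in\cA$ we put
\[
Q_ax:=axa^*\qquad(x\in\cH).
\]
These operators leave $\cH_{sa}$ invariant and satisfy $Q_aQ_b=Q_{ab}$ and $Q_a^*=Q_{a^*}$. In particular, $Q_u$ is a surjective isometry if $u$ is unitary.

\begin{definition}
A set $S\subseteq\cH_{sa}$ is {\em $\cA$-invariant} if $Q_aS\subseteq S$ for all $a\in\cA$. It is {\em $\cA$-acute} if $\ip{Q_ax}{y}\geq 0$ for all $a\in\cA$ and $x,y\in S$.
\end{definition}

If $P$ is an $\cA$-invariant self-dual cone in $\cH_{sa}$, then it is $\cA$-acute. Furthermore, for each $a\in\cA$ the operator
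\begin{equation}\label{E:inner}
\delta_ax:=ax+xa^*
\end{equation}
is a derivation of $P$, since $e^{t\delta_a}=Q_{\exp(ta)}$. Note that $\delta_a^*=\delta_{a^*}$ and $\|\delta_a\|\leq 2\|a\|$.

A {\em matrix algebra} is a $C^*$-algebra isomorphic to some $M_d(\C)$. We will use three ways of producing bimodules over matrix algebras. Firstly, $\cA$ is a bimodule over itself with $\ip{a}{b}=\mathrm{Tr}(ab^*)$. Secondly, if $\cH$ and $\cH'$ are bimodules over $\cA$ and $\cA'$, then the Hilbert space tensor product $\cH\otimes\cH'$ is a bimodule over $\cA\otimes\cA'$, with all operations defined factorwise. Thirdly, the space $M_N(\cH)$ of $N\times N$ matrices with entries in $\cH$ is a bimodule over $M_N(\cA)$ under matrix multiplication, where
\begin{equation}\label{E:matrices}
(X^*)_{kl}:=(X_{lk})^*\qquad\mbox{and}\qquad \ip{X}{Y}:=\frac1N\sum_{k,l=1}^N\ip{X_{kl}}{Y_{kl}}.
\end{equation}

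\section{Invariant self-dual extensions}\label{sec:sd}

Barker and Foran \cite{BF} showed that an acute cone in a Euclidean space lies in a self-dual one. The reason is that each vector $w$ of the dual cone can be added to it, as $\ip{w}{w}\geq 0$. This argument does not apply to $\cA$-acute sets, because $\ip{Q_aw}{w}$ can be negative. Netzer \cite{Ne} overcame the same difficulty for operator systems on finite dimensional spaces. We need a version in which the bimodule may be infinite dimensional. As in these two papers, the cone is found as a maximal element.

\begin{proposition}\label{P:completion}
Let $\cH$ be a bimodule over a matrix algebra $\cA$, and let $S\subseteq\cH_{sa}$ be $\cA$-acute. Suppose that there is a $z\in S$ with $\ip{Q_az}{z}>0$ for all non-zero $a\in\cA$. Then $S$ is contained in an $\cA$-invariant self-dual cone in $\cH_{sa}$.
\end{proposition}
\begin{proof}
By Zorn's lemma $S$ is contained in a maximal $\cA$-acute set $P$. The identity
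\[
\ip{Q_aQ_bx}{Q_cy}=\ip{Q_{c^*ab}x}{y}
\]
shows that the closed convex cone generated by $\bigcup_{a\in\cA}Q_aP$ is again $\cA$-acute. So $P$ is a closed, convex, $\cA$-invariant cone, and $P\subseteq P^*$. By invariance,
\begin{equation}\label{E:mixed}
\ip{Q_ax}{v}\geq 0\quad\mbox{and}\quad\ip{Q_av}{x}=\ip{v}{Q_{a^*}x}\geq 0\qquad(a\in\cA,\ x\in P,\ v\in P^*).
\end{equation}
It now follows from maximality that a vector $v\in P^*$ belongs to $P$ as soon as $\ip{Q_av}{v}\geq 0$ for all $a\in\cA$.

Since $\cA$ is finite dimensional, there is a $\kappa>0$ such that $\ip{Q_az}{z}\geq\kappa\|a\|^2$ for all $a\in\cA$. Let $w\in P^*$. To prove that $w\in P$ we may rescale and assume that $\|w\|^2\leq\kappa$. We show by induction that $z+kw\in P$ for all integers $k\geq 0$, the case $k=0$ being given.

Suppose that $y:=z+kw\in P$, and let $a\in\cA$. Two applications of (\ref{E:mixed}) yield
\[
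\ip{Q_ay}{y}=\ip{Q_ay}{z}+k\ip{Q_ay}{w}\geq\ip{Q_ay}{z}=\ip{Q_az}{z}+k\ip{Q_aw}{z}\geq\kappa\|a\|^2.
\]
Using (\ref{E:mixed}) once more for the cross terms, we find that
\[
\ip{Q_a(y+w)}{y+w}\geq\ip{Q_ay}{y}+\ip{Q_aw}{w}\geq(\kappa-\|w\|^2)\|a\|^2\geq 0.
\]
As $y+w\in P^*$, this gives $y+w\in P$ and completes the induction. Thus $w=\lim_k k^{-1}(z+kw)\in P$, and we conclude that $P=P^*$.
\end{proof}

The complexification of a real Hilbert space is a bimodule over $\C$, and its $\C$-acute sets are just the acute sets. So the proposition includes the fact that every acute set with a non-zero element lies in a self-dual cone in the same space.

\section{Topological homogeneity of the cone}\label{sec:hom}

In this section we construct the cone. We begin by checking that acuteness survives the formation of tensor products and of diagonal matrices.

\begin{lemma}\label{L:acute}
Let $\cH$ and $\cH'$ be bimodules over matrix algebras $\cA$ and $\cA'$. If $S\subseteq\cH_{sa}$ is $\cA$-acute and $S'\subseteq\cH'_{sa}$ is $\cA'$-acute, then the following hold:
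\begin{itemize}
\item[$(i)$] The set $\{x\otimes x'\colon x\in S,\ x'\in S'\}$ is $\cA\otimes\cA'$-acute.
\item[$(ii)$] The set $\{\diag(x_1,\ldots,x_N)\colon x_1,\ldots,x_N\in S\}$ is $M_N(\cA)$-acute.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$: Let $x,y\in S$, $x',y'\in S'$, and $c=\sum_{k=1}^r a_k\otimes b_k\in\cA\otimes\cA'$. Put $m_{kl}:=\ip{a_kxa_l^*}{y}$ and $m'_{kl}:=\ip{b_kx'b_l^*}{y'}$. For $t_1,\ldots,t_r\in\C$ and $a=\sum_kt_ka_k$ we have
\[
\sum_{k,l}t_k\overline{t_l}\,m_{kl}=\ip{Q_ax}{y}\geq 0.
\]
So the matrix $(m_{kl})$ is positive semi-definite, and likewise $(m'_{kl})$. By the Schur product theorem,
\[
\ip{Q_c(x\otimes x')}{y\otimes y'}=\sum_{k,l}m_{kl}m'_{kl}\geq 0.
\]

$(ii)$: If $X=\diag(x_1,\ldots,x_N)$ and $Y=\diag(y_1,\ldots,y_N)$ have their diagonal entries in $S$, and $b=(b_{kl})\in M_N(\cA)$, then
\[
\ip{Q_bX}{Y}=\frac1N\sum_{k,l=1}^N\ip{b_{kl}x_lb_{kl}^*}{y_k}\geq 0.\qedhere
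\]
\end{proof}

Let $\cH$ and $\cK$ be bimodules over matrix algebras $\cA$ and $\cB$. An {\em embedding} of $(\cA,\cH)$ into $(\cB,\cK)$ consists of a unital $*$-homomorphism $\iota\colon\cA\to\cB$ and a complex-linear isometry $j\colon\cH\to\cK$ such that
\[
j(axb)=\iota(a)j(x)\iota(b)\qquad\mbox{and}\qquad j(x^*)=j(x)^*
\]
for all $a,b\in\cA$ and $x\in\cH$. The map $\iota$ is isometric, as $\cA$ is simple.

The next proposition is the key step. The vectors $\zeta_k$ in its proof, which interpolate between two tensor powers, are those used in \cite{DFLY,LTW}.

\begin{proposition}\label{P:step}
Let $\cH$ be a separable bimodule over $\cA=M_d(\C)$, and let $P$ be an $\cA$-invariant self-dual cone in $\cH_{sa}$. Given unit vectors $\xi,\eta\in P$ and an integer $N\geq 2$, there exist a separable bimodule $\cK$ over $\cB=M_{Nd^N}(\C)$, an embedding $(\iota,j)$ of $(\cA,\cH)$ into $(\cB,\cK)$, a $\cB$-invariant self-dual cone $P'$ in $\cK_{sa}$ containing $j(P)$, and a unitary $u\in\cB$ such that
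\[
\|Q_uj(\xi)-j(\eta)\|^2\leq 2/N.
\]
\end{proposition}
\begin{proof}
We identify $\cB$ with $M_N(\cA^{\otimes N})$ and consider the bimodule $\cK_1:=M_N(\cH^{\otimes N})$ over $\cB$. For $k=1,\ldots,N$, $a\in\cA$ and $x\in\cH$ put
\[
\iota_k(a):=1^{\otimes(k-1)}\otimes a\otimes 1^{\otimes(N-k)}\qquad\mbox{and}\qquad j_k(x):=\xi^{\otimes(k-1)}\otimes x\otimes\eta^{\otimes(N-k)}.
\]
As $\xi$ and $\eta$ are self-adjoint unit vectors, each $(\iota_k,j_k)$ is an embedding of $(\cA,\cH)$ into $(\cA^{\otimes N},\cH^{\otimes N})$. In view of the normalisation in (\ref{E:matrices}), the maps
\[
\iota(a):=\diag(\iota_1(a),\ldots,\iota_N(a))\qquad\mbox{and}\qquad j(x):=\diag(j_1(x),\ldots,j_N(x))
\]
form an embedding of $(\cA,\cH)$ into $(\cB,\cK_1)$. For $x\in P$ the diagonal entries of $j(x)$ are tensor products of $N$ elements of $P$. Hence $j(P)$ is $\cB$-acute by Lemma~\ref{L:acute}.

Write $\zeta_k:=\xi^{\otimes k}\otimes\eta^{\otimes(N-k)}$ for $k=0,\ldots,N$. Then
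\[
j(\xi)=\diag(\zeta_1,\zeta_2,\ldots,\zeta_N)\qquad\mbox{and}\qquad j(\eta)=\diag(\zeta_0,\zeta_1,\ldots,\zeta_{N-1}).
\]
Let $u\in\cB$ be the cyclic permutation matrix for which $Q_uj(\xi)=\diag(\zeta_N,\zeta_1,\ldots,\zeta_{N-1})$. This matrix differs from $j(\eta)$ in the first entry only, so
\[
\|Q_uj(\xi)-j(\eta)\|^2=\frac{\|\zeta_N-\zeta_0\|^2}{N}=\frac{2-2\ip{\xi}{\eta}^N}{N}\leq\frac2N.
\]

Finally, let $\cK$ be the orthogonal direct sum of the bimodules $\cK_1$ and $\cB$, and let $z:=(0,1)\in\cK_{sa}$. Then $\ip{Q_bz}{z}=\mathrm{Tr}(bb^*)>0$ for all non-zero $b\in\cB$. The two summands are orthogonal and invariant under each $Q_b$, so $j(P)\cup\{z\}$ is $\cB$-acute. Proposition~\ref{P:completion} now provides the cone $P'$.
\end{proof}

Repeating this step for a dense set of pairs $(\xi,\eta)$ gives the following result.

\begin{theorem}\label{T:limit}
Let $P_0$ be a self-dual cone in a non-zero separable real Hilbert space $H_0$. There exist a unital $C^*$-algebra $\cA$, a separable bimodule $\cH$ over $\cA$ such that $H:=\cH_{sa}$ contains $H_0$ as a closed subspace, and an $\cA$-invariant self-dual cone $P$ in $H$, with the following properties:
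\begin{itemize}
\item[$(i)$] $\cA$ is the closure of the union of unital subalgebras $\cA_1\subseteq\cA_2\subseteq\cdots$, where $\cA_n\cong M_{d_n}(\C)$ and $d_n$ is even.
\item[$(ii)$] $P\cap H_0=P_0$, and the orthogonal projection onto $H_0$ maps $P$ onto $P_0$.
\item[$(iii)$] If $\cU$ is the union of the unitary groups of the algebras $\cA_n$, then for all unit vectors $x,y\in P$,
\[
\inf_{u\in\cU}\|Q_ux-y\|=0.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Fix a sequence $(k_n,l_n)_{n\geq 0}$ of pairs of nonnegative integers in which every pair occurs infinitely often and $k_n\leq n$ for all $n$. We recursively construct matrix algebras $\cA_n$, separable bimodules $\cH_n$ over $\cA_n$, and $\cA_n$-invariant self-dual cones $P_n$ in $H_n:=(\cH_n)_{sa}$. We start with $\cA_0:=\C$, the complexification $\cH_0$ of $H_0$, and the given cone $P_0$. As soon as $P_k$ has been defined, we choose a sequence $(\xi_{k,l},\eta_{k,l})_{l\geq 0}$ that is dense in the set of pairs of unit vectors of $P_k$.

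Suppose that $P_0\subseteq\cdots\subseteq P_n$ have been constructed. Apply Proposition~\ref{P:step} to $\cA_n$, $\cH_n$ and $P_n$, with the pair $(\xi_{k_n,l_n},\eta_{k_n,l_n})$ and $N=2^{n+1}$. We denote the resulting objects by $\cA_{n+1}$, $\cH_{n+1}$, $P_{n+1}$ and $u_n$, and we regard the embedding as an inclusion. Then $\cA_{n+1}$ has even size, $P_n\subseteq P_{n+1}$, and
\begin{equation}\label{E:close}
\|Q_{u_n}\xi_{k_n,l_n}-\eta_{k_n,l_n}\|^2\leq 2^{-n}.
\end{equation}

Let $\cA$ and $\cH$ be the completions of $\bigcup_n\cA_n$ and $\bigcup_n\cH_n$. The actions and involutions at the different stages are compatible and satisfy $\|axb\|\leq\|a\|\|x\|\|b\|$. They therefore extend by continuity and make $\cH$ a separable bimodule over $\cA$. Its self-adjoint part $H$ is the closure of $\bigcup_nH_n$, and $(i)$ holds.

Let $P$ be the closure of $\bigcup_nP_n$. By continuity it is acute and $\cA$-invariant. Denote the orthogonal projection of $H$ onto $H_n$ by $\Pi_n$. If $w\in P^*$, then $\ip{\Pi_nw}{x}=\ip{w}{x}\geq 0$ for all $x\in P_n$. As $P_n$ is self-dual in $H_n$, we get $\Pi_nw\in P_n$, and hence $w=\lim_n\Pi_nw\in P$. Thus $P$ is self-dual. The case $n=0$ gives $\Pi_0(P)\subseteq P_0\subseteq P\cap H_0\subseteq\Pi_0(P)$, which proves $(ii)$.

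To prove $(iii)$, let $x,y\in P$ be unit vectors and $\eps>0$. There are $k$ and $l$ with $\|x-\xi_{k,l}\|<\eps$ and $\|y-\eta_{k,l}\|<\eps$. Choose $n$ such that $(k_n,l_n)=(k,l)$ and $2^{-n}<\eps^2$. Since $Q_{u_n}$ is an isometry of $H$, it follows from (\ref{E:close}) that $\|Q_{u_n}x-y\|<3\eps$.
\end{proof}

\section{Orientability of the cone}\label{sec:or}

Throughout this section $\cA$, $\cU$, $\cH$, $H$ and $P$ are as in Theorem~\ref{T:limit}. We will show that the complexification of $D(P)$ splits, modulo scalars, into a left half and a right half, as it does for the natural cone of a factor \cite{Co}.

We write $L_ax:=ax$, $R_ax:=xa$ and $Jx:=x^*$, and identify the bounded operators on $H$ with the bounded operators on $\cH$ that commute with $J$. Let $\fg:=D(P)+iD(P)$. By Lemma~\ref{L:derivation},
\begin{equation}\label{E:g}
\fg=\{T\in B(\cH)\colon\ip{Tx}{y}=0\mbox{ for all }x,y\in P\mbox{ with }\ip{x}{y}=0\}.
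\end{equation}
This is a complex Lie algebra. It is closed in the weak operator topology and under the maps $T\mapsto T^*$ and $T\mapsto JTJ$, and $D(P)=\{T\in\fg\colon JTJ=T\}$. By (\ref{E:inner}) it contains $L_a=\frac12(\delta_a-i\delta_{ia})$ and $R_a=JL_{a^*}J$ for all $a\in\cA$. The two halves are the complex Lie subalgebras
\[
\fl:=\{T\in\fg\colon[T,R_a]=0\mbox{ for all }a\in\cA\}\quad\mbox{and}\quad\fr:=\{T\in\fg\colon[T,L_a]=0\mbox{ for all }a\in\cA\}.
\]
Both are closed under adjoints, and $\fr=J\fl J$.

\begin{lemma}\label{L:centre}
We have $\fl\cap\fr=\C\,\Id$ and $Z(P)=\R\,\Id$.
\end{lemma}
\begin{proof}
First suppose that $T$ is a bounded self-adjoint operator on $H$ commuting with $Q_u$ for all $u\in\cU$. By Theorem~\ref{T:limit}$(iii)$ the function $x\mapsto\ip{Tx}{x}$ has a constant value $c$ on the unit vectors of $P$. So $\ip{(T-c\,\Id)x}{x}=0$ for all $x\in P$. Applying this to $x$, $y$ and $x+y$ gives $\ip{(T-c\,\Id)x}{y}=0$ for all $x,y\in P$, and hence $T=c\,\Id$ by (\ref{E:Moreau}).

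The space $\fl\cap\fr$ is invariant under $T\mapsto T^*$ and $T\mapsto JTJ$. It is therefore spanned by those of its elements that are self-adjoint or skew-adjoint derivations. Let $\delta$ be such an element, and note that it commutes with each $Q_u=L_uR_{u^*}$. If $\delta^*=\delta$, then $\delta$ is a scalar by the above. If $\delta^*=-\delta$, then $-\delta^2=\delta^*\delta=c^2\,\Id$ for some $c\geq 0$. In case $c>0$ we would have $-\Id=e^{\pi\delta/c}\in\Aut(P)$, which is impossible. So $\delta=0$, and the first assertion follows.

An element of $Z(P)$ commutes with all of $\fg$, and hence lies in $\fl\cap\fr$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{L:first order}
For all $T\in\fg$ and $a,b\in\cA$ we have $[[T,L_a],R_b]=0$.
\end{lemma}
\begin{proof}
Let $e\in\cA$ be an idempotent, not necessarily self-adjoint. For $x,y\in P$ the vectors $Q_ex$ and $Q_{1-e^*}y$ lie in $P$, and they are orthogonal, as $Q_{1-e}Q_e=0$. Since $P$ spans $\cH$, it follows from (\ref{E:g}) that
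\begin{equation}\label{E:idempotent}
Q_{1-e}TQ_e=0.
\end{equation}

Now fix $n\geq 1$, and let $p$ and $q$ be self-adjoint projections of rank $d_n/2$ in $\cA_n$. There is a self-adjoint $h\in\cA_n$ such that the idempotents $e(z):=\exp(izh)\,p\exp(-izh)$, $z\in\C$, satisfy $e(1)=q$. Note that $e(z)^*=e(\bar z)$. The operator-valued function
\[
\Phi(z,w):=L_{1-e(z)}R_{1-e(w)}\,T\,L_{e(z)}R_{e(w)}
\]
is entire on $\C^2$, and $\Phi(z,\bar z)=0$ for all $z\in\C$ by (\ref{E:idempotent}). So the entire function $(s,t)\mapsto\Phi(s+it,s-it)$ vanishes on $\R^2$, and hence everywhere. In particular,
\begin{equation}\label{E:pq}
L_{1-p}R_{1-q}\,T\,L_pR_q=\Phi(0,1)=0.
\end{equation}
As $1-p$ and $1-q$ also have rank $d_n/2$, we may replace $p$ by $1-p$, or $q$ by $1-q$, or both, in (\ref{E:pq}). For any operator $X$ we have
\[
[X,L_p]=L_{1-p}XL_p-L_pXL_{1-p}\qquad\mbox{and}\qquad[X,R_q]=R_{1-q}XR_q-R_qXR_{1-q}.
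\]
Thus $[[T,L_p],R_q]$ is a signed sum of four operators of the form (\ref{E:pq}), and so it is zero.

The linear span of the projections of rank $d_n/2$ contains the unit and all differences of two orthogonal projections of rank one, so it equals $\cA_n$. The identity therefore holds for all $a,b\in\cA_n$, and by continuity for all $a,b\in\cA$.
\end{proof}

To split $\fg$ we average over unitary groups, in the manner of Schwartz \cite{Sch}. For $u\in\cU$ and $T\in B(\cH)$ put
\[
\lambda_u(T):=L_uTL_u^{-1}\qquad\mbox{and}\qquad\rho_u(T):=R_uTR_u^{-1}.
\]
These are automorphisms of $B(\cH)$, and $\lambda_u\rho_v=\rho_v\lambda_u$ for all $u,v\in\cU$. They leave $\fg$ invariant, because $L_u$ and $R_u$ are exponentials of elements of the closed Lie algebra $\fg$.

Given $T\in\fg$, let $T_n$ be the Haar integral of $\lambda_u(T)$ over the unitary group of $\cA_n$. Then $\|T_n\|\leq\|T\|$, and $T_n$ commutes with $L_a$ for all $a\in\cA_n$. We call any cluster point of $(T_n)_n$ in the weak operator topology a {\em left average} of $T$. It lies in the weak operator closed convex hull of $\{\lambda_u(T)\colon u\in\cU\}$, and it belongs to $\fr$. Using $\rho_u$ instead of $\lambda_u$ we obtain {\em right averages} of $T$, which belong to $\fl$.

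\begin{proposition}\label{P:split}
We have $\fg=\fl+\fr$, and $[A,B]=0$ for all $A\in\fl$ and $B\in\fr$.
\end{proposition}
\begin{proof}
Let $T\in\fg$, and let $A\in\fl$ be a right average of $T$. By Lemma~\ref{L:first order},
\[
[\rho_u(T),L_a]=\rho_u([T,L_a])=[T,L_a]\qquad(u\in\cU,\ a\in\cA).
\]
Taking convex combinations and weak limits gives $[A,L_a]=[T,L_a]$ for all $a\in\cA$. Hence $T-A\in\fr$, which proves the first assertion.

Now let $A\in\fl$, $B\in\fr$, and $u,v\in\cU$. The map $\rho_v-\Id$ vanishes on $\fl$ and $\lambda_u-\Id$ vanishes on $\fr$. As these maps commute, their product vanishes on $\fg=\fl+\fr$. Moreover, $\rho_v$ fixes $A$, while $\lambda_u$ fixes $B$ and $\rho_v(B)$. Thus
\[
0=(\lambda_u-\Id)(\rho_v-\Id)[A,B]=[\lambda_u(A)-A,\rho_v(B)-B].
\]
For fixed $v$ this identity persists if $\lambda_u(A)$ is replaced by a left average $A_0$ of $A$. Each $\lambda_u(A)$ is in $\fl$, so $A_0\in\fl\cap\fr$, and $A_0$ is a scalar by Lemma~\ref{L:centre}. We find that $[A,\rho_v(B)-B]=0$ for all $v\in\cU$. In the same way we may now replace $\rho_v(B)$ by a right average of $B$, which is also a scalar. This gives $[A,B]=0$.
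\end{proof}

\begin{theorem}\label{T:orientable}
The cone $P$ in Theorem~\ref{T:limit} is orientable.
\end{theorem}
\begin{proof}
Consider the real-linear map $\Theta\colon\fl\to D(P)$ given by $\Theta(A):=A+JAJ$. It preserves adjoints, and it preserves brackets because $\fl$ commutes with $J\fl J=\fr$. It is also surjective. Indeed, by Proposition~\ref{P:split} each $\delta\in D(P)$ can be written as $\delta=A+B$ with $A\in\fl$ and $B\in\fr$, and then
\[
\delta=\tfrac12(\delta+J\delta J)=\Theta\bigl(\tfrac12(A+JBJ)\bigr).
\]
If $A$ is a scalar, then $\Theta(A)\in\R\,\Id$. Conversely, if $\Theta(A)\in\R\,\Id$, then $A=\Theta(A)-JAJ\in\fl\cap\fr$. So by Lemma~\ref{L:centre}, $\Theta$ induces an isomorphism of real Lie algebras
\[
\fl/\C\,\Id\to D(P)/Z(P)
\]
that preserves adjoints. The left-hand side is a complex Lie algebra on which the adjoint is conjugate-linear. Multiplication by $i$ therefore corresponds to a map $I$ as in Definition~\ref{D:main}$(iii)$.
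\end{proof}

\section{An obstruction to facial homogeneity}\label{sec:faces}

It remains to choose the initial cone $P_0$. In the Euclidean space $\R^3$ consider the vectors
\[
c(\theta):=(1,\cos\theta,\sin\theta),\qquad e_3:=(0,0,1)\qquad\mbox{and}\qquad s:=c(0)-e_3=(1,1,-1),
\]
and put
\begin{equation}\label{E:Sigma}
\Sigma:=\{c(\theta)\colon\theta\in[0,\pi/2]\cup[\pi,3\pi/2]\}\cup\{s\}.
\end{equation}
This set is acute, since $\ip{c(\theta)}{c(\theta')}=1+\cos(\theta-\theta')$, and $\ip{s}{c(\theta)}=1+\cos\theta-\sin\theta$ is nonnegative on both intervals.

We would like to exclude not only facial homogeneity of a cone containing $\Sigma$, but also that it becomes facially homogeneous for another inner product. For this we use the following property of faces.

\begin{lemma}\label{L:biorthogonal}
If $F$ is a face of a facially homogeneous self-dual cone $P$, then $F^{\perp\perp}$ is contained in the closed linear span of $F$.
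\end{lemma}
\begin{proof}
Let $y\in F^{\perp\perp}$ and put $y_0:=y-E_Fy$. As $E_{F^\perp}y=0$ and $E_{F^\perp}E_F=0$, both $E_F$ and $E_{F^\perp}$ annihilate $y_0$. So for $\delta:=E_F-E_{F^\perp}$ and $t\in\R$ we have
\[
e^{-t}E_Fy+y_0=e^{-t\delta}y\in P.
\]
Letting $t\to\infty$ gives $y_0\in P$. Being orthogonal to $F$, the vector $y_0$ belongs to $F^\perp$, and hence $y_0=E_{F^\perp}y_0=0$.
\end{proof}

\begin{proposition}\label{P:obstruction}
Let $H$ be a real Hilbert space that contains the Euclidean space $\R^3$ as a subspace. If $P$ is a self-dual cone in $H$ with $\Sigma\subseteq P$, then $P$ is not linearly isomorphic to a facially homogeneous self-dual cone.
\end{proposition}
\begin{proof}
Let $F:=\{v\in P\colon v\leq tc(0)\mbox{ for some }t\geq 0\}$ be the face generated by $c(0)$. We first show that $s\in F^{\perp\perp}$. If $w\in F^\perp$, then $\theta\mapsto\ip{w}{c(\theta)}$ is nonnegative on $[0,\pi/2]$ and vanishes at $0$. Its derivative at $0$, which is $\ip{w}{e_3}$, is therefore nonnegative. But $0\leq\ip{w}{s}=-\ip{w}{e_3}$, so $\ip{w}{s}=0$.

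Next we show that $s$ is not in the closed span of $F$. If $0\leq v\leq c(0)$, then
\[
0\leq\ip{v}{c(\pi+\theta)}\leq\ip{c(0)}{c(\pi+\theta)}=1-\cos\theta\qquad(0\leq\theta\leq\pi/2).
\]
Hence the derivative of $\theta\mapsto\ip{v}{c(\pi+\theta)}$ at $0$, which is $-\ip{v}{e_3}$, equals zero. So $F$ is orthogonal to $e_3$, whereas $\ip{s}{e_3}=-1$.

Now let $T$ be a linear isomorphism of $P$ onto a self-dual cone $P'$, and recall that $T$ and $T^{-1}$ are bounded. Then $F':=T(F)$ is a face of $P'$ whose closed span does not contain $Ts$. If $w'\in(F')^\perp$, then $T^*w'\in P^*=P$ and $T^*w'$ is orthogonal to $F$. Thus $\ip{w'}{Ts}=\ip{T^*w'}{s}=0$, which shows that $Ts\in(F')^{\perp\perp}$. By Lemma~\ref{L:biorthogonal} the cone $P'$ is not facially homogeneous.
\end{proof}

\begin{remark}
For $P$ itself Connes' condition fails even for an exposed face, namely $G:=\{c(\pi)\}^\perp$. Indeed, $c(0),s\in G$ and $c(\pi)\in G^\perp$, and these three vectors span $\R^3$. So $\delta:=E_G-E_{G^\perp}$ acts on $\R^3$ as the reflection $v\mapsto v-\ip{v}{c(\pi)}c(\pi)$. The vectors $c(\pi/2)$ and $c(3\pi/2)$ of $P$ are orthogonal, but $\ip{\delta c(\pi/2)}{c(3\pi/2)}=-1$. Hence $\delta\notin D(P)$ by Lemma~\ref{L:derivation}.
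\end{remark}

\section{Main result}

We now put the pieces together.

\begin{theorem}\label{T:main}
For every self-dual cone $P_0$ in a non-zero separable real Hilbert space $H_0$ there exist a separable real Hilbert space $H\supseteq H_0$ and a self-dual cone $P$ in $H$ such that the following hold:
\begin{itemize}
\item[$(i)$] $P\cap H_0=P_0$, and the orthogonal projection onto $H_0$ maps $P$ onto $P_0$.
\item[$(ii)$] For all unit vectors $x,y\in P$ and $\eps>0$ there is a skew-adjoint $\delta\in D(P)$ with $\|\delta\|\leq 2\pi$ and $\|e^\delta x-y\|<\eps$.
\item[$(iii)$] The $\Aut_0(P)$-orbit of each non-zero vector of $P$ is dense in $P$. In particular, $P$ is topologically homogeneous.
\item[$(iv)$] $P$ is orientable.
\end{itemize}
Moreover, for a suitable $P_0$ in $\R^3$ the cone $P$ is not linearly isomorphic to any facially homogeneous self-dual cone, and hence not to the natural cone of any von Neumann algebra or JBW-algebra.
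\end{theorem}
\begin{proof}
Let $P$ be the cone given by Theorem~\ref{T:limit}. It satisfies $(i)$, and $(iv)$ is Theorem~\ref{T:orientable}. Each $u\in\cU$ is a unitary matrix, so $u=\exp(ih)$ for a self-adjoint $h\in\cA$ with $\|h\|\leq\pi$. Then $Q_u=e^\delta$, where $\delta=\delta_{ih}$ is a skew-adjoint derivation of norm at most $2\pi$ by (\ref{E:inner}). So $(ii)$ follows from Theorem~\ref{T:limit}$(iii)$. As $\Aut_0(P)$ contains the positive multiples of the identity, $(ii)$ implies $(iii)$.

The set $\Sigma$ in (\ref{E:Sigma}) is acute, so by Proposition~\ref{P:completion} it is contained in a self-dual cone $P_0$ in $\R^3$. For this choice we have $\Sigma\subseteq P$, and the last assertion follows from Proposition~\ref{P:obstruction}.
\end{proof}

\begin{remark}
Statement $(iii)$ remains true for the subgroup generated by the exponentials of the {\em self-adjoint} derivations. Indeed, for $d\geq 2$ the subgroup of $\mathrm{GL}_d(\C)$ generated by the positive definite matrices is normal, by the polar decomposition. It is not central, so it contains $\mathrm{SL}_d(\C)$. Multiplying $u\in\cU$ by a scalar of modulus one does not change $Q_u$. Hence $Q_u$ is a finite product of operators $Q_{\exp(h)}=e^{\delta_h}$ with $h$ self-adjoint.
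\end{remark}

As in the theory of almost transitive Banach spaces (see e.g.\,\cite{GJK}), passing to an ultrapower turns dense orbits into a transitive action.

\begin{theorem}\label{T:exact}
There exists a self-dual cone $\hat P$ in a real Hilbert space which is not linearly isomorphic to a facially homogeneous self-dual cone, and such that for all unit vectors $x,y\in\hat P$ there is a skew-adjoint $\delta\in D(\hat P)$ with $e^\delta x=y$. In particular, $\Aut_0(\hat P)$ acts transitively on $\hat P\setminus\{0\}$.
\end{theorem}
\begin{proof}
Let $P\subseteq H$ be as in Theorem~\ref{T:main} with $\Sigma\subseteq P$, and let $\omega$ be a free ultrafilter on the positive integers. The ultrapower $\hat H$ is the Hilbert space of bounded sequences in $H$, modulo those with $\lim_\omega\|x_n\|=0$, with inner product $\lim_\omega\ip{x_n}{y_n}$. Let $\hat P$ be the set of classes of bounded sequences in $P$, which is clearly acute. If $w\in\hat P^*$ is the class of $(w_n)_n$, and $w^+,w^-\in\hat P$ are the classes of $(w_n^+)_n$ and $(w_n^-)_n$, then $0\leq\ip{w}{w^-}=-\|w^-\|^2$. Hence $w=w^+\in\hat P$, and $\hat P$ is self-dual. The constant sequences give an isometric embedding of $H$ into $\hat H$ that maps $\Sigma$ into $\hat P$, so Proposition~\ref{P:obstruction} applies to $\hat P$.

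Unit vectors $x,y\in\hat P$ can be represented by sequences $(x_n)_n$ and $(y_n)_n$ of unit vectors in $P$. By Theorem~\ref{T:main}$(ii)$ there are skew-adjoint $\delta_n\in D(P)$ with $\|\delta_n\|\leq 2\pi$ and $\|e^{\delta_n}x_n-y_n\|<1/n$. This bounded sequence acts termwise as a skew-adjoint operator $\delta$ on $\hat H$, and $e^{t\delta}$ acts termwise as $(e^{t\delta_n})_n$. Thus $\delta\in D(\hat P)$ and $e^\delta x=y$.
\end{proof}

The Hilbert space in Theorem~\ref{T:exact} is not separable, and in Theorem~\ref{T:main} the orbits are only shown to be dense. We do not know whether a self-dual cone in a separable Hilbert space must be facially homogeneous under the much stronger hypothesis that its weak order units form a single orbit.

\end{document}
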